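\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\widetilde{K}}
\newcommand{\KO}{\widetilde{KO}}
\newcommand{\bmu}{\bar{\mu}}

\title[Homotopy commutativity in homogeneous spaces]{Homotopy commutativity in homogeneous spaces of simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a compact simply-connected simple Lie group, and let $H\ne 1,G$ be a closed connected subgroup. We prove that the loop space of $G/H$ is homotopy commutative exactly when $G/H$ is $S^7$, $S^7\times S^7$ or $\C P^3$. As a consequence, the products of copies of $\C P^3$ are the only homogeneous spaces of compact connected Lie groups with non-zero Euler characteristic and homotopy commutative loop space.
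\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group, and let $H$ be a closed subgroup. The loop space $\Omega(G/H)$ is \emph{homotopy commutative} if its commutator map is null-homotopic, or equivalently, if all generalized Whitehead products in $G/H$ vanish. This happens when $G/H$ is an H-space, but not only then: Ganea \cite{Ga} showed that $\Omega\C P^n$ is homotopy commutative precisely for $n=3$. The problem of finding all homogeneous spaces with this property has so far been treated one family at a time. Golasi\'nski \cite{Go} proved homotopy nilpotency for several families. Kishimoto, Takeda and Tong \cite{KTT} solved the problem for Hermitian symmetric spaces and full flag manifolds, and Kishimoto, Minowa, Miyauchi and Tong \cite{KMMT} extended the former result to irreducible symmetric spaces.

We solve the problem for every subgroup of every simple group, with no restriction on the rank of the subgroup or on its embedding.

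\begin{theorem}\label{main 1}
Let $G$ be a compact simply-connected simple Lie group, and let $H\ne 1,G$ be a closed connected subgroup. Then $\Omega(G/H)$ is homotopy commutative if and only if $G/H$ is diffeomorphic to $S^7$, $S^7\times S^7$ or $\C P^3$.
\end{theorem}

Here $S^7\times S^7$ occurs as $Spin(8)/G_2$. We do not treat non-simple $G$ in general, but Theorem \ref{main 1} settles that case too when $H$ has maximal rank. This covers all generalized flag manifolds.

\begin{theorem}\label{main 2}
Let $X$ be a homogeneous space of a compact connected Lie group with $\chi(X)\ne 0$. Then $\Omega X$ is homotopy commutative if and only if $X$ is diffeomorphic to $(\C P^3)^n$ for some $n\ge 0$.
\end{theorem}

To deal with arbitrary embeddings, we look for Samelson products in the subgroup whose entries die in $G$. Call a homomorphism $\rho\colon L\to G$ \emph{obstructed} if there are maps $f\colon A\to L$ and $g\colon A'\to L$ such that $\rho\circ f$ and $\rho\circ g$ are null-homotopic and $\langle f,g\rangle\ne 0$. When $L$ and $G$ are simple, the \emph{index} of $\rho$ is its degree on $\pi_3$. Most of our work goes into the following theorem.

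\begin{theorem}\label{Samelson}
Let $\rho\colon L\to G$ be a homomorphism of compact simply-connected simple Lie groups which is neither trivial nor an isomorphism. If $\rho$ is not obstructed, then up to automorphisms it is one of the following:
\begin{enumerate}
\item one of $SU(k)\subset SU(k+1)$ with $k\ge 3$, $Sp(k)\subset Sp(k+1)$ with $k$ odd, $Spin(k)\subset Spin(k+1)$ with $k\ge 7$ odd, $Sp(2)\subset SU(4)$, $G_2\subset Spin(7)$, and the spin embedding $Spin(7)\subset Spin(9)$, so that $G/L$ is a sphere;
\item the spin embedding $Spin(7)\subset Spin(10)$;
\item $SU(2)\to Sp(3)$ of odd index;
\item $Sp(4)\to E_6$, or $Sp(k)\to Spin(N)$ with $N\ge 7$ given by a trivial representation plus an irreducible one of dimension $d$, where $(k,d)=(2,5),(2,10)$ and $N\le 11$, or $(k,d)=(2,8)$ and $N\le 9$, or $(k,d)=(3,14)$ and $N\le 19$;
\item $G_2\to Spin(N)$ of odd index with $N\ge 8$;
\item one of the standard inclusions $G_2\subset F_4,E_6,E_7$ and $F_4\subset E_6,E_7,E_8$.
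\end{enumerate}
\end{theorem}

We give two applications. Hemmi \cite{He} asked whether every 3-connected finite H-space is a product of copies of $S^7$, and Lin and Williams \cite{LW} conjectured this for 6-connected ones without 2-torsion. Their theorems assume $QH^{15}=0$ and $Sq^4H^7=0$ respectively, so they do not apply, for instance, to $Sp(N)/Sp(1)$ with $N\ge 4$. Homogeneous spaces of simple groups give no new examples.

\begin{corollary}\label{H-space}
For $G$ and $H$ as in Theorem \ref{main 1}, $G/H$ is an H-space if and only if it is $S^7$ or $S^7\times S^7$.
\end{corollary}

We can also drop the assumption that $H$ is connected.

\begin{corollary}\label{disconnected}
Let $H$ be a proper closed subgroup of a compact simply-connected simple Lie group $G$. Then $\Omega(G/H)$ is homotopy commutative if and only if either $G/H$ is $\C P^3$, or $\pi_1(G/H)$ is abelian and the universal cover of $G/H$ is $G$, $S^7$ or $S^7\times S^7$.
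\end{corollary}

Section \ref{reduction} relates homotopy commutativity to obstructed homomorphisms, and derives Theorem \ref{main 2} and the corollaries from Theorem \ref{main 1}. Section \ref{criteria} sets up criteria for products to be non-trivial. They are applied to classical $L$ in Section \ref{classical} and to exceptional $L$ in Section \ref{exceptional}. Section \ref{remaining} finds Whitehead products for the homomorphisms listed in Theorem \ref{Samelson}, and Section \ref{proofs} finishes the proofs.

\section{Homogeneous spaces and Samelson products}\label{reduction}

For a homomorphism $\rho\colon L\to G$, let $F_\rho$ be the homotopy fiber of $BL\to BG$, which is $G/L$ if $\rho$ is injective. There is a homotopy fibration sequence of loop maps
\begin{equation}\label{fibration}
\Omega L\xrightarrow{\Omega\rho}\Omega G\to\Omega F_\rho\xrightarrow{\partial}L\xrightarrow{\rho}G.
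\end{equation}
A map into $L$ dies in $G$ if and only if it factors through $\partial$. So $\rho$ is obstructed if and only if $\langle\partial,\partial\rangle\ne 0$.

\begin{lemma}\label{formal}
\begin{enumerate}
\item If $\rho$ is obstructed, then $\Omega F_\rho$ is not homotopy commutative, and every composite $L\xrightarrow{\rho}G\to G'$ is obstructed.
\item A homomorphism $\rho\colon L_1\times L_2\to G$ is obstructed if $\rho\circ(1,\varphi)$ is obstructed for some homomorphism $\varphi\colon L_1\to L_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement holds since $\partial$ is a loop map. For the second, note that $(1,\varphi)$ has a left inverse, so it preserves non-trivial Samelson products.
\end{proof}

\begin{lemma}\label{cover}
Let $H$ be a closed connected subgroup of a compact simply-connected Lie group $G$. Let $L$ be the universal cover of $[H,H]$, and let $\rho\colon L\to G$ be the natural map. If $\Omega(G/H)$ is homotopy commutative, then so is $\Omega F_\rho$.
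\end{lemma}

\begin{proof}
The map $F_\rho\to G/H$ is the 2-connected cover, so $\Omega F_\rho$ is the universal cover of $\Omega(G/H)$. A null-homotopy of the commutator map lifts to it.
\end{proof}

For the remainder of this section we assume Theorem \ref{main 1}. Corollary \ref{H-space} is then immediate, as $\C P^3$ is not an H-space.

\begin{proof}[Proof of Theorem \ref{main 2}]
The isotropy group has maximal rank. So by \cite{BS}, the universal cover $\widetilde{X}$ is a product of spaces $G_i/H_i$ with $G_i$ simply-connected and simple and $H_i$ connected of maximal rank. Suppose $\Omega X$ is homotopy commutative. Then so is each $\Omega(G_i/H_i)$, and $\widetilde{X}=(\C P^3)^n$. Moreover, $\pi_1(X)$ acts trivially on $\pi_2(\widetilde{X})$, hence on $H^*(\widetilde{X};\Z)$. By the Lefschetz theorem every deck transformation has a fixed point, so $X=\widetilde{X}$. The converse follows from \cite{Ga}.
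\end{proof}

\begin{proof}[Proof of Corollary \ref{disconnected}]
Necessity follows from Theorem \ref{main 1} and the Lefschetz argument above. For sufficiency, observe that all deck transformations are homotopic to the identity. Indeed, they are translations on $G$, maps without fixed points on $S^7$, and translations by central elements on $Spin(8)/G_2$. So conjugation by any loop is homotopic to the identity on $\Omega_0(G/H)$. For fixed loops $\gamma,\delta$ and variables $a,b\in\Omega_0(G/H)$, we get homotopies $\gamma a\delta b\simeq\gamma\delta ab\simeq\delta\gamma ba\simeq\delta b\gamma a$.
\end{proof}

\section{Criteria for non-trivial products}\label{criteria}

We fix the following notation for Sections \ref{criteria} to \ref{remaining}.

\begin{itemize}
\item $\rho\colon L\to G$ is a homomorphism of compact simply-connected simple Lie groups, neither trivial nor an isomorphism, and $Y=\Omega F_\rho$.
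\item In case distinctions, $Sp(n)$ has $n\ge 2$ and $Spin(n)$ has $n\ge 7$.
\item $t(G)$ is the set of integers $i$ with $\pi_{2i-1}(G)\otimes\Q\ne 0$.
\item $P^n(p)=S^{n-1}\cup_pe^n$, and $q\colon P^n(p)\to S^n$ is the pinch map.
\item $V$ is the standard representation of $L$, and $\Delta,\Delta^\pm$ are the spin representations.
\item For $f\colon A\to L$ and a complex representation $U$, we write $U(f)\in\K(\Sigma A)$ for the class of the associated bundle. For a real representation $U_\R$, we define $U_\R(f)\in\KO(\Sigma A)$ likewise.
\item $\sigma$ is the cohomology suspension, and cohomology is mod 2 unless specified.
\end{itemize}

We refer to \cite{M,MT} for the cohomology and the low dimensional homotopy groups of Lie groups. If an inclusion $L\subset G$ is surjective in cohomology, then $H^*(G/L)$ is a subalgebra of $H^*(G)$ containing all primitive elements which vanish on $L$, and its Poincar\'e series is that of $G$ divided by that of $L$. We also need three facts on subgroups of exceptional groups \cite{D,LS}.
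\begin{enumerate}
\item[(D1)] If $L=Sp(k)$ with $k\ge 4$ and $G$ is exceptional, then $k=4$ and $G=E_6,E_7,E_8$. For $E_6$, the centralizer is finite and the 27-dimensional representation restricts to $\Lambda^2V-1$. For $E_7$, $\rho$ factors through $SU(8)$.
\item[(D2)] If $L=G_2$ and $G=F_4,E_6,E_7$, then the index is $1$, $2$ or $3$. If it is $1$, then $\rho$ is conjugate to the standard inclusion $G_2\subset Spin(9)\subset F_4\subset G$.
\item[(D3)] If $L=F_4$ and $G=E_6,E_7,E_8$, then $\rho$ is conjugate to the standard inclusion, whose centralizer is finite, of type $A_1$ and of type $G_2$ respectively.
\end{enumerate}

A \emph{pairing} of a map $h\colon\Sigma A\to X$ is a map $\mu\colon\Sigma A\times\Sigma A\to X$ which restricts to $h$ on each factor. It exists if and only if $[h,h]=0$. By a pairing of $f\colon A\to L$ we mean a pairing of its adjoint $\Sigma A\to BL$, which exists if and only if $\langle f,f\rangle=0$. For a class $w$ in the cohomology or $K$-theory of $X$, let $\bmu(w)$ be the component of $\mu^*(w)$ on $\Sigma A\wedge\Sigma A$. The map $\bmu$ commutes with Steenrod operations. Since products vanish in $\Sigma A$, reduced classes satisfy
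\begin{equation}\label{product}
\bmu(ww')=h^*w\otimes h^*w'+(-1)^{|w||w'|}h^*w'\otimes h^*w.
\end{equation}
So a quadratic term in a cohomology operation can obstruct a pairing. This method is due to Kono and \=Oshima \cite{KO}, and we use it for general suspensions as in \cite[Lemma 3.5]{KKT} and \cite[Lemma 3.1]{KTT}.

\subsection{Cohomology}

The second half of the next lemma is a form of Bott's calculation \cite{B2}.

\begin{lemma}\label{large prime}
Let $i\notin t(G)$, let $\alpha\in\pi_{2i-1}(L)$, and let $p$ be a prime with $i<p<2i$. If $\langle\alpha,\alpha\rangle$ is non-trivial at $p$, then $\rho$ is obstructed. This is the case if $U(\alpha)$ is not divisible by $p$ for some representation $U$ of dimension less than $2i$.
\end{lemma}

\begin{proof}
The homotopy groups of $G$ have no $p$-torsion below degree $2p$. So $\rho_*(n\alpha)=0$ for some $n$ prime to $p$, which proves the first statement. If $n\alpha$ has a pairing $\mu$ with $n$ prime to $p$, then
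\[
0=c_{2i}(\mu^*U)\equiv\big(n(i-1)!\,U(\alpha)\big)^2\mod(2i-1)!
\]
in $H^{4i}(S^{2i}\times S^{2i};\Z)=\Z$. Hence $p$ divides $U(\alpha)$.
\end{proof}

Such a prime $p$ exists for every $i\ge 2$ by Bertrand's postulate.

\begin{lemma}\label{pi7}
Let $L=Spin(k)$ with $k\le 15$. If $\rho_*\colon\pi_7(L)/2\to\pi_7(G)/2$ is not injective, then $\rho$ is obstructed.
\end{lemma}

\begin{proof}
Let $\alpha$ represent a non-zero element of the kernel. Then $f=\alpha\circ q\colon P^7(2)\to L$ dies in $G$. There is a real representation $U_\R$ of dimension at most 15 with $w_8(U_\R(\alpha))\ne 0$: take $\Delta$ for $k=7$, one of $V,\Delta^\pm$ for $k=8$, and $V$ for $k\ge 9$. Suppose $\mu$ is a pairing of $f$. Stiefel--Whitney classes vanish on 9-fold suspensions \cite{AH}, in particular on $P^8(2)\wedge P^8(2)$. So the Whitney formula gives $w_{16}(\mu^*U_\R)=w_8\otimes w_8\ne 0$, which is absurd.
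\end{proof}

\begin{lemma}\label{survive}
Let $p$ be a prime.
\begin{enumerate}
\item If $x\in H^n(L;\Z/p)$ and $\partial^*x=0$, then $\sigma x$ lies in the image of $(\Omega\rho)^*$.
\item Suppose $p$ divides the index and $H^j(L;\Z/p)=0$ for $4\le j\le 2p$. Then $\partial^*$ is injective on $H^{2p+2}(L;\Z/p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A null-homotopy of $x\circ\partial$ maps \eqref{fibration} to the path fibration sequence of $K(\Z/p,n)$, which proves (1). For (2), consider the Serre spectral sequence of $\Omega G\to Y\to L$. Since $H^*(\Omega G;\Z/p)$ is concentrated in even degrees, $E^{2p+2,0}$ can only be hit from $H^3(L;\Z/p)\otimes H^{2p-2}(\Omega G;\Z/p)$. The only possible differential on $H^{2p-2}(\Omega G;\Z/p)$ is $d_3$. It vanishes by comparison with the path fibration of $G$, because $\rho^*=0$ in degree 3. So the above tensor product consists of permanent cycles.
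\end{proof}

\subsection{$K$-theory}

We now play exterior powers against a pairing, much as Hubbuck \cite{H1} did with Adams operations. For $A=P^{2m-1}(2)$, both $\K(\Sigma A)$ and $\K(\Sigma A\wedge\Sigma A)$ are $\Z/2$. They are generated by classes $u$ and $u\otimes u$ pulled back from $S^{2m}$ and $S^{4m}$.

\begin{lemma}\label{lambda}
Let $\mu$ be a pairing of $f\colon P^{2m-1}(2)\to L$ with $m\ge 2$, and let $U$ be a representation of dimension $n$. Then in $\Z/2[[t]]$,
\[
\sum_i\bmu(\Lambda^iU)t^i=U(f)\,t^2(1+t)^{n-4}+\bmu(U)\,t(1+t)^{n-2}.
\]
In particular, $\bmu(\Lambda^2U)=U(f)+n\bmu(U)$.
\end{lemma}

\begin{proof}
We have $\mu^*U=n+U(f)(u_1+u_2)+\bmu(U)u_1u_2$, where $u_1,u_2$ come from the two factors. On $\K(S^{2j})$, $\lambda^i$ is multiplication by $\pm i^{j-1}$. So $\lambda_t(v)=1+vt(1+t)^{-2}$ for $v=u_1,u_2,u_1u_2$. Now take the coefficient of $u_1u_2$ in $\lambda_t(\mu^*U)$.
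\end{proof}

\subsection{Partial projective planes}

Let $\mu$ be a pairing of $h\colon B=\Sigma A\to F$. Following \cite[Section 4]{KMMT}, let $Z$ be the mapping cone of the Hopf construction $B*B\to\Sigma F$. There is an exact sequence
\begin{equation}\label{exact}
\widetilde{H}^{*-2}(F)\xrightarrow{\bmu}\widetilde{H}^{*-2}(B\wedge B)\xrightarrow{\delta}\widetilde{H}^*(Z)\to\widetilde{H}^{*-1}(F)\xrightarrow{\bmu}\widetilde{H}^{*-1}(B\wedge B).
\end{equation}
We write $D$ for the image of $\delta$. If $u,v\in\widetilde{H}^*(Z)$ are lifts of $x,y\in\widetilde{H}^*(F)$, then $uv=\pm\delta(h^*x\otimes h^*y)$ by \cite{T1}. This formula comes from factoring the reduced diagonal of $Z$ through $\Sigma h\wedge\Sigma h$, so it holds in $K$-theory as well.

\begin{lemma}\label{square}
Let $u$ be a lift of $x\in H^d(F)$. If $h^*x\ne 0$ and all elements of $H^{2d}(F)$ are decomposable, then $Sq^{d+1}u=u^2\ne 0$.
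\end{lemma}

\begin{proof}
Choose $\lambda\in H_d(B)$ with $\lambda(h^*x)=1$. By \eqref{product}, $\lambda\otimes\lambda$ vanishes on $\bmu(H^{2d}(F))$. It does not vanish on $h^*x\otimes h^*x$.
\end{proof}

We will contradict Lemma \ref{square} by Adem relations, in the manner of Thomas \cite{T2}.

\begin{lemma}\label{Adem}
Let $n\ge 3$, and let $m$ be the odd one of $n,n+1$. Suppose that elements $u_j$, $j\ge n$, of a module over the Steenrod algebra satisfy $Sq^iu_j=\binom{j-1}{i}u_{i+j}$ whenever $i+j<2n$. Then $Sq^mu_m=0$.
\end{lemma}

\begin{proof}
If $n$ is odd, then $Sq^nu_n=Sq^1u_{2n-1}=Sq^1Sq^1u_{2n-2}=0$. If $n$ is even, we use $Sq^{n+1}Sq^1=Sq^3Sq^{n-1}$ and $Sq^3Sq^1=Sq^2Sq^2$ to get
\[
Sq^{n+1}u_{n+1}=Sq^3u_{2n-1}=Sq^3Sq^1Sq^2u_{2n-4}=Sq^2Sq^3Sq^1u_{2n-4}=Sq^2Sq^1Sq^2u_{2n-3}.
\]
This vanishes because $\binom{2n-4}{2}$ is even.
\end{proof}

\section{Classical case}\label{classical}

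We begin with three Samelson products which do not depend on $\rho$.

\begin{proposition}\label{universal}
Let $k\ge 2$. In each of the following cases, there are a finite complex $A$ and a map $f\colon A\to L$ with $\langle f,f\rangle\ne 0$, where the cells of $A$ other than the basepoint are as stated:
\begin{enumerate}
\item $L=SU(k)$, $m\in\{k+1,k+2\}$ is odd, and the cells have dimensions $2k,2m-2$;
\item $L=Sp(k)$, $m\in\{k+1,k+2\}$ is odd, and the cells have dimensions $4k+2,4m-2$;
\item $L=Sp(k)$, $m=\lfloor k/2\rfloor+1$, and the cells have dimensions $4,8,\ldots,4m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F=SU(N)/L$ for the standard embedding with $N$ large. The primitive generators $e_j\in H^{2j-1}(SU(N))$ satisfy $Sq^{2i}e_j=\binom{j-1}{i}e_{i+j}$. The subalgebra $H^*(F)$ is generated by the $e_j$ with $j>k$ if $L=SU(k)$, and by those with $j$ odd or $j>2k$ if $L=Sp(k)$. In the three cases put
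\[
(F_0,\ell)=(SU(m)/SU(k),m),\quad(Sp(m)/Sp(k),2m),\quad(SU(2m+1)/Sp(m),2m+1).
\]
The natural map $F_0\to F$ pulls $e_\ell$ back to an exterior generator. The integral homology of $\Omega F_0$ is polynomial on generators of even degree. Let $A$ be the $(2\ell-2)$-skeleton of a minimal cell structure on $\Omega F_0$. Then $A$ has the stated cells, and $h\colon\Sigma A\to F_0\to F$ satisfies $h^*e_\ell\ne 0$.

We first show $[h,h]\ne 0$. Suppose $h$ has a pairing. By parity, every generator $e_j$ of $H^*(F)$ has a lift $u_j\in H^{2j}(Z)$. Let $E\subset\widetilde{H}^*(Z)$ be the inverse image of the span of these generators. It is a module over the Steenrod algebra concentrated in even degrees. So we may halve its degrees and rename $Sq^{2i}$ as $Sq^i$. Then $|u_j|=j$, and $Sq^\ell u_\ell\ne 0$ by Lemma \ref{square}.

In case (1), $D$ vanishes below degree $2k+2$. So Lemma \ref{Adem} with $n=k+1$ gives a contradiction.

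In case (2), $D$ lies in even degrees at least $4k+4$. For $j$ odd we have $Sq^1u_j=0$: if $j\le 2k+1$, it lies in $D^{j+1}=0$, and otherwise $u_j=Sq^1u_{j-1}$. Since $Sq^{2i+1}=Sq^1Sq^{2i}$, the odd degree part of $E$ is a submodule. We divide by it and halve degrees again. Then Lemma \ref{Adem}, applied to the elements $u_{2j}$ with $n=k+1$, gives a contradiction.

In case (3), $D$ lies in even degrees, and $u_{4m}$ exists since $4m>2k$. So $Sq^{2m}u_{2m+1}=Sq^1u_{4m}$, and $Sq^{2m+1}u_{2m+1}=0$ is again a contradiction.

Let $f$ be the adjoint of $\Sigma A\xrightarrow{h}F\to BL$, and let $C=\Sigma A\wedge A$. Consider the exact sequence of groups
\[
[C,L]\to[C,SU(N)]\to[C,F]\to[C,BL].
\]
The second group is $\K(A\wedge A)$, which is torsion free. The first is finite, because the cells of $C$ have dimension greater than $4k$ in case (1) and congruent to $1$ mod $4$ otherwise. So the last map has torsion free kernel. The element $[h,h]\ne 0$ has finite order as $F$ is rationally an H-space. Therefore its image, the adjoint of $\langle f,f\rangle$, is non-trivial.
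\end{proof}

Such a map $f$ dies in $G$ whenever $\pi_j(G)=0$ for the dimensions $j$ of the cells of $A$. We will use that $\pi_j(SU(N))=0$ for even $j<2N$, and that for $j\equiv 2\bmod 4$, $\pi_j(Sp(N))=0$ if $j<4N$ and $\pi_j(Spin(N))=0$ if $j\le N-2$.

\subsection{The case $L=SU(k)$}

\begin{proposition}\label{SU(2)}
Theorem \ref{Samelson} holds for $L=SU(2)$.
\end{proposition}

\begin{proof}
If $G\ne Sp(N)$, then $\pi_4(G)=0$ and Proposition \ref{universal} (1) applies with $A=S^4$. If the index is even, then $q\colon P^3(2)\to S^3$ dies in $G$. It has no pairing, since Lemma \ref{lambda} would give $\bmu(\Lambda^2V)=1$ while $\Lambda^2V$ is trivial. The only homomorphism to $Sp(2)$ of odd index is the standard one. So it remains to show that $\rho$ is obstructed for $G=Sp(N)$ with $N\ge 4$.

We use the following 3-local results of Toda \cite[Chapter XIII]{To}. There is a homotopy fibration sequence
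\[
\Omega^2S^7\to S^5\xrightarrow{j}\Omega(S^3\langle 3\rangle)\to\Omega S^7
\]
where $j$ is adjoint to $\alpha_1(3)=\pm\langle 1_{S^3},1_{S^3}\rangle$. The group $\pi_{13}(S^3)$ is generated by $\alpha_1(3)\circ\alpha_2(6)$, and $\pi_{13}(S^7)=0$. We have $\alpha_1(5)\circ\alpha_2(8)=\pm 3\beta_1(5)\ne 0$ in $\pi_{15}(S^5)\cong\Z/9$. Finally, $\pi_{17}(S^7)\cong\Z/3$ is generated by $\beta_1(7)$, and $\beta_1(7)\circ\alpha_1(17)\ne 0$.

Choose $c$ with $c\,\alpha_1(3)\circ\alpha_2(6)+\alpha_2(3)\circ\alpha_1(10)=0$, and let
\[
A=(S^6\vee S^{10})\cup_{c\alpha_2+\alpha_1}e^{14}.
\]
Then $\alpha_1(3)\vee\alpha_2(3)$ extends to $g\colon A\to S^3$. Both $g$ and $\alpha_1(3)$ die in $G$, as $\pi_i(G)=0$ for $i=6,10,14$. At the prime 3,
\[
\langle\alpha_1(3),g\rangle=\pm\alpha_1(3)\circ\alpha_1(6)\circ\Sigma^6g
\]
whose adjoint is $\pm j\circ\alpha_1(5)\circ\Sigma^5g$. Suppose it is trivial. Then $\alpha_1(5)\circ\Sigma^5g$ lifts to $\Omega^2S^7$, giving a map $g'\colon\Sigma^7A\to S^7$. The restriction of $g'$ to $S^{13}$ is trivial. Its restriction to $S^{17}$ is $\pm\beta_1(7)$, because $\alpha_1(5)\circ\alpha_2(8)\ne 0$. Since $g'$ is defined on the top cell, we get $\beta_1(7)\circ\alpha_1(17)=0$, a contradiction.
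\end{proof}

\begin{proposition}\label{SU(k)}
Theorem \ref{Samelson} holds for $L=SU(k)$ with $k\ge 3$.
\end{proposition}

\begin{proof}
For $G=SU(N)$, Proposition \ref{universal} (1) applies if $N\ge k+2$, and $N=k+1$ is listed. For the other $G$, by Lemma \ref{large prime} with $U=V$, it suffices to find $i\notin t(G)$ with $k/2<i\le k$. For $k\le 5$, take $i=3$. For $G=E_6$ and $k=6,7$, take $i=4$. Otherwise $t(G)$ contains no odd number, except for $N/2$ when $G=Spin(N)$ with $N\equiv 2\bmod 4$. For $k=6$ we may take $i=5$, since $N\ge 12$ in that case. For $k\ge 7$, there are two odd numbers in $(k/2,k]$.
\end{proof}

\subsection{The case $L=Sp(k)$}

\begin{proposition}\label{Sp(k)}
Theorem \ref{Samelson} holds for $L=Sp(k)$.
\end{proposition}

\begin{proof}
For $G=Sp(N)$, Proposition \ref{universal} (2) applies unless $k$ is odd and $N=k+1$. For $G=SU(N)$ we have $N\ge 2k$, so Proposition \ref{universal} (3) applies unless $(k,N)=(2,4)$. By Lemma \ref{formal}, every $\rho$ which factors through $SU(n)$ with $n\ge 5$ is therefore obstructed.

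Let $G=Spin(N)$. Proposition \ref{universal} (2) applies unless $N\le 4k+3$ with $k$ even or $N\le 4k+7$ with $k$ odd. In this range, the non-trivial part of the representation $\R^N$ is $\C^{2k}$, or has irreducible summands of dimensions $5$, $5+5$ or $10$ for $k=2$, or $14$ for $k=3$. The homomorphism factors through $SU(n)$ with $n\ge 5$ in the case $5+5$, and also in the case $\C^{2k}$ if $N\ge 10$. The other cases are listed.

Let $G$ be exceptional. For even $i\le 2k$, the map $\pi_{2i-1}(Sp(k))\to\pi_{2i-1}(SU(2k))$ is onto at odd primes. So Lemma \ref{large prime} applies with $i=4$ if $k\le 3$, and with $i=6$ if $k=4$ and $G=E_8$. By (D1), only $Sp(4)\to E_6$ remains.
\end{proof}

\subsection{The case $L=Spin(k)$}

Let $w_j\in H^j(BL)$ be the Stiefel--Whitney classes of $V$, and let $x_j=\sigma w_{j+1}$. Recall that $H^*(Spin(k))$ has a simple system of generators consisting of the $x_j$ with $3\le j<k$ and $j$ not a power of 2, together with one element of degree $2^s-1$, where $2^{s-1}<k\le 2^s$. The other $x_j$ vanish, and $Sq^ix_j=\binom{j}{i}x_{i+j}$. Similarly, $H^*(G_2)$ has the simple system $x_3,x_5,x_6$. The Wu formula is used below as in the work of James and Thomas \cite{JT}.

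\begin{lemma}\label{even}
If $L$ is $Spin(k)$ or $G_2$ and the index is even, then $\rho$ is obstructed. In particular, this is so if $G$ is $SU(N)$ or $Sp(N)$.
\end{lemma}

\begin{proof}
For $G=SU(N),Sp(N)$ the index is even, since the class of degree 3 squares to zero in $G$ but not in $L$. Suppose that the index is even and $\partial$ has a pairing $\mu$.

First let $L=G_2$ or $k\le 12$. By Lemma \ref{survive} (2), $\partial^*x_6\ne 0$, and so $\partial^*x_5\ne 0$ as $Sq^1x_5=x_6$. The Wu formula gives $Sq^6w_7=w_6w_7$. Since $\bmu(w_7)$ is the double suspension of a class of degree 5, $Sq^6\bmu(w_7)=0$. This contradicts \eqref{product}.

Next let $k\ge 13$, and put $i=\lfloor(k-3)/4\rfloor\ge 2$. For $j\le 2i$, let $b_j\in H_{2j}(\Omega L;\Z)$ be the image of the generator under
\[
\C P^{2i}\to\Omega SU(2i+1)\to\Omega Spin(k).
\]
Then $\sigma x_{2j+1}$ is non-zero on $b_j$ for $j\ge 1$. Complex conjugation of $SU(2i+1)$ is inner in $Spin(k)$, and it sends $b(t)=\sum b_jt^j$ to $b(-t)^{-1}$. So for $1\le j\le i$,
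\[
2b_{2j}+2\sum_{0<a<j}(-1)^ab_ab_{2j-a}+(-1)^jb_j^2=0.
\]
We claim that $b_j'=(\Omega\rho)_*b_j$ is divisible by 2 for $1\le j\le 2i$. For $j=1$, this is the assumption on the index. If it holds for $b_1',\ldots,b_j'$, then the relation shows that $2b_{2j}'$ is divisible by 4. As $H_*(\Omega G;\Z)$ is torsion free \cite{B1}, $b_{2j}'$ is divisible by 2. So is $b_{2j-1}'$, since $b_{2j-1}\equiv Sq^2_*b_{2j}\bmod 2$. This proves the claim.

Put $n=4i+2$. By the claim and Lemma \ref{survive} (1), $\partial^*x_{n-3}$ and $\partial^*x_{n-1}$ are non-zero. Since $2n-2>k$, the Wu formula gives
\[
Sq^{n-2}w_n=w_{n-2}w_n+w_{n-4}w_{n+2}+\cdots+w_2w_{2n-4}.
\]
Let $v\in H^{n-2}(Y\wedge Y)$ be the double desuspension of $\bmu(w_n)$. By \eqref{product}, $v^2=Sq^{n-2}v$ has the non-zero component $\partial^*x_{n-3}\otimes\partial^*x_{n-1}$. But a square lies in $H^{\mathrm{even}}(Y)\otimes H^{\mathrm{even}}(Y)$, a contradiction.
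\end{proof}

\begin{lemma}\label{spinor}
A map $f\colon P^{2m-1}(2)\to Spin(k)$ with $m\ge 5$ satisfies $\langle f,f\rangle\ne 0$ if either $k=2m$ and $\Delta^+(f)\ne 0$, or $k=7$ and $\Delta(f)\ne V(f)$.
\end{lemma}

\begin{proof}
Suppose $f$ has a pairing. For $k=7$ we have $\Lambda^2\Delta=V+\Lambda^2V$, so Lemma \ref{lambda} gives $\Delta(f)=V(f)+8\bmu(V)=V(f)$. For $k=2m$ we have $\Lambda^2\Delta^+=\sum_{i\ge 0}\Lambda^{m-2-4i}V$. Comparing dimensions in this formula shows that
\[
s_j=\sum_{i\ge 0}\binom{2j}{j-2-4i}=\binom{2^{j-1}}{2}
\]
which is even for $j\ge 3$. So Lemma \ref{lambda} gives $\Delta^+(f)=s_{m-2}V(f)+s_{m-1}\bmu(V)=0$.
\end{proof}

\begin{proposition}\label{Spin(k)}
Theorem \ref{Samelson} holds for $L=Spin(k)$.
\end{proposition}

\begin{proof}
If $G$ is exceptional, then $\pi_7(G)=0$, so Lemma \ref{pi7} applies for $k\le 15$. Otherwise $G=E_8$ and $k\le 17$. Then Lemma \ref{large prime} applies with $i=10$ and $U=V$, since $\pi_{19}(Spin(11))\to\pi_{19}(SU(11))$ is onto at odd primes.

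By Lemma \ref{even}, we may now assume that $G=Spin(N)$ and the index is odd. Lemma \ref{pi7} applies if $k=8$, and also to the standard inclusion $Spin(7)\subset Spin(N)$ with $N\ge 9$. Leaving aside the listed cases, we are left with two possibilities:
\begin{enumerate}
\item[(a)] $k\ge 9$ and $N\ge 2r+3$, where $r=\lfloor(k-1)/2\rfloor$. Put $L'=Spin(2r+1)\subset L$ and $A=P^{2r+1}(2)$.
\item[(b)] $k=7$ and $N\ge 11$. Put $L'=L$ and $A=P^9(2)$.
\end{enumerate}
In both cases $[A,G]=\KO(\Sigma A)$. The group $\KO(P^n(2))$ is $\Z/2,\Z/4,\Z/2,0$ for $n\equiv 0,2,4,6\bmod 8$. For $n\equiv 0,2$, complexification identifies its mod 2 reduction with $\K(P^n(2))$. For $n\equiv 4$, it is a quotient of $\KO(S^n)$. So $\lambda^i$ acts on $\KO(\Sigma A)/2$ as multiplication by $i$.

Let $\Delta_\R$ be the irreducible real spin representation of $L'$. The real representation $\rho_\R$ of $L'$ has the form $R_0+R_1\Delta_\R$, where $R_0,R_1$ are polynomials in the $\Lambda^iV_\R$. Since products vanish on suspensions, there are integers $a_i,c$ such that $\rho_\R(f)=\sum a_i\lambda^i(V_\R(f))+c\Delta_\R(f)$ for every map $f$ into $L'$. Putting $a=\sum ia_i$, we get
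\begin{equation}\label{rho}
\rho_\R(f)\equiv aV_\R(f)+c\Delta_\R(f)\mod 2
\end{equation}
for $f\in[A,L']$. The index of $\Delta_\R$ is even in case (a) and is 1 in case (b). So evaluation on $\pi_3(L')$ shows that $a$ is odd in case (a) and $a+c$ is odd in case (b).

Consider case (a). Let $\gamma\colon A\to L'$ be the adjoint of
\[
\Sigma A=\R P^{2r+2}/\R P^{2r}\subset Spin(2r+3)/L'\to BL'.
\]
The induced $Spin(2r+2)$-bundle is the pullback by $q$ of the spin structure of $S^{2r+2}$. So $\Delta(\gamma)\ne 0$ by \cite{ABS}. The only obstruction to representing a generator of $\KO(\Sigma A)$ by a bundle of rank $2r+1$ is $w_{2r+2}$. It vanishes by the Wu formula for $r=4$ and by \cite{AH} for $r\ge 5$. So there is $\xi\in[A,L']$ such that $V_\R(\xi)$ is a generator. Since $V_\R(\gamma)=0$, we may assume $\Delta(\xi)=0$ by adding $\gamma$ if necessary.

Then $\Delta_\R(\xi)\equiv 0\bmod 2$. Indeed, $\Delta$ is the complexification of $\Delta_\R$ if $2r+2\equiv 0,2\bmod 8$, and $\Delta_\R$ is the realification of $\Delta$ otherwise. By \eqref{rho}, $\rho_\R(\xi)$ is a generator. So $f=\gamma+j\xi$ dies in $G$ for some $j$, and $\Delta(f)\ne 0$. By Lemma \ref{spinor}, $\langle f,f\rangle$ is non-trivial in $Spin(2r+2)$, hence in $L$.

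Consider case (b). For a generator $\alpha$ of $\pi_7(L)$, the class $V_\R(\alpha)$ is even and $\Delta_\R(\alpha)$ is odd. Let $\gamma$ be the composite of $\alpha$ with an extension $P^9(2)\to S^7$ of $\eta$. Then $(V(\gamma),\Delta(\gamma))=(0,1)$. Since $\pi_8(Spin(7))\cong(\Z/2)^2$ maps onto $\pi_8(O)$, there is $\xi\in[A,L]$ with $V(\xi)=1$, and again we may assume $\Delta(\xi)=0$. By \eqref{rho}, exactly one of $\rho_\R(\gamma),\rho_\R(\xi)$ generates $\Z/4$. Adding an even multiple of that map to the other one, we obtain $f$ which dies in $G$ and has $V(f)\ne\Delta(f)$. So Lemma \ref{spinor} applies.
\end{proof}

\section{Exceptional case}\label{exceptional}

Hasui, Kishimoto and Ohsita \cite{HKO} proved that for $L$ exceptional and $p\ge\max t(L)$, the Samelson product of the factors $S^{2i-1}$ and $S^{2j-1}$ of $L_{(p)}$ is non-trivial if and only if $i+j-p+1\in t(L)$. Taking $i=j$ and $p=2i-1$, we see from Lemma \ref{large prime} that $\rho$ is obstructed in the cases
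\begin{equation}\label{regular}
(L,G,i)=(G_2,E_8,6),\quad(E_6,E_7,9),\quad(E_6,E_8,9),\quad(E_7,E_8,10).
\end{equation}

\begin{proposition}\label{G_2}
Theorem \ref{Samelson} holds for $L=G_2$.
\end{proposition}

\begin{proof}
By Lemma \ref{even}, \eqref{regular} and (D2), it suffices to treat index 3. Then the map $P^3(3)\xrightarrow{q}S^3\subset G_2$ dies in $G$. A generator $y\in H^4(BG_2;\Z/3)$ satisfies $\mathcal{P}^1y=\pm y^2$. A pairing would have $\bmu(y)=0$ for degree reasons and $\bmu(y^2)\ne 0$ by \eqref{product}, which is impossible.
\end{proof}

For the other groups we read off the commutator from the mod 3 coproduct, as was done for the adjoint form of $E_6$ in \cite[Proposition 5.1]{KKT}.

\begin{proposition}\label{E_n}
Theorem \ref{Samelson} holds for $L=F_4,E_6,E_7,E_8$.
\end{proposition}

\begin{proof}
By \eqref{regular} and (D3), we may assume $G$ is classical. In $H^*(L;\Z/3)$ there are non-zero classes $x_3$, $x_7=\mathcal{P}^1x_3$, $x_8=\beta x_7$, and a class $x_{15}$ with reduced coproduct $x_8\otimes x_7$ \cite{KM,M}. Since the homology of $G$ has no 3-torsion, $x_3$ is not in the image of $\rho^*$, so 3 divides the index. By Lemma \ref{survive} (2), $\partial^*x_8\ne 0$, and hence $\partial^*x_7\ne 0$. So the two maps $Y\times Y\to L$ given by $\partial(a)\partial(b)$ and $\partial(b)\partial(a)$ differ on $x_{15}$. Thus $\langle\partial,\partial\rangle\ne 0$.
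\end{proof}

\section{Whitehead products in the remaining cases}\label{remaining}

We go through the cases (2) to (6) of Theorem \ref{Samelson}, writing $F=F_\rho$. If $\Omega F$ is homotopy commutative, then every map from a suspension to $F$ has a pairing.

\begin{proposition}\label{2 and 4}
In the cases (2) and (4), $\Omega F$ is not homotopy commutative.
\end{proposition}

\begin{proof}
In case (2) there is a fibration $S^{15}\to F\to S^9$. The identity of $S^9$ lifts to $F$, and its Whitehead square is non-trivial \cite{A}.

In case (4), let $f\colon P^5(2)\to S^3\subset Sp(k)$ extend $\eta$. Then $V(f)\ne 0$, and $f$ dies in $G$ since $\pi_4(G)=\pi_5(G)=0$. Suppose $\Omega F$ is homotopy commutative. Then $f$ has a pairing $\mu$ which factors through $F$, so $\bmu$ vanishes on all representations restricted from $G$. By Lemma \ref{lambda}, $\bmu(\Lambda^2V)=1$. Since $\bmu(V\otimes V)=0$, we also have $\bmu(S^2V)=1$. But $G$ has a representation which restricts to $\Lambda^2V-1$ if $d=5,14$ or $G=E_6$, and to $S^2V$ if $d=10$. If $d=8$, the full spin representation of $G$ restricts to $\Lambda^2V+2V+2$. Each case is a contradiction.
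\end{proof}

\begin{proposition}\label{6}
In case (6), $\Omega F$ is not homotopy commutative.
\end{proposition}

\begin{proof}
Let $L=G_2$, and consider the fibration $Spin(9)/G_2\to F_4/G_2\to\mathbb{O}P^2$. The fiber is 6-connected with $\pi_7\cong\Z$, and $\pi_7(F_4/G_2)\cong\pi_6(G_2)\cong\Z/3$. So the connecting map sends the bottom cell $\iota\in\pi_8(\mathbb{O}P^2)$ to three times a generator, and $\iota\circ q\colon P^8(3)\to\mathbb{O}P^2$ lifts to $F_4/G_2$. Hence the composite
\[
h\colon P^8(3)\xrightarrow{\iota\circ q}\mathbb{O}P^2=F_4/Spin(9)\to E_7/Spin(9)
\]
factors through $F$. Localize at 3. Then $[\iota,\iota]$ generates $\pi_{15}(\mathbb{O}P^2)\cong\Z/3$, because the Whitehead square of $S^8$ is twice the Hopf map plus a generator of the torsion, up to sign \cite{To}. The restriction from $E_7$ to $F_4$ is onto in mod 3 cohomology and bijective below degree 19. So $E_7/F_4$ is 18-connected, and $[\iota,\iota]$ generates $\pi_{15}(E_7/Spin(9))\cong\Z/3$. The restriction of $[h,h]$ to the first summand of $\Sigma P^7(3)\wedge P^7(3)\simeq P^{15}(3)\vee P^{14}(3)$ is $\pm[\iota,\iota]\circ q$, which is therefore non-trivial.

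Let $L=F_4$. By \cite{Ar}, $E_6/F_4=\Sigma\mathbb{O}P^2\cup e^{26}$. The map $h\colon\Sigma\mathbb{O}P^2\to E_8/F_4$ factors through $F$, so it suffices to show that $h$ has no pairing. The restriction $H^*(E_8)\to H^*(F_4)$ is onto. So $H^*(E_8/F_4)$ has Poincar\'e series $\prod(1+t^j)$ over $j=9,10,12,17,18,20,24,27,29,30$. Let $x_3,x_5,x_{17}$ be the primitive generators of $H^*(E_8)$ of these degrees. Then $H^{34}(E_8/F_4)$ is spanned by the product of the two classes $x_5^2$ and $x_3^8$. Also $x_{17}\in H^*(E_8/F_4)$ and $h^*x_{17}\ne 0$.

Suppose $h$ has a pairing, and let $u\in H^{18}(Z)$ lift $x_{17}$. There are no non-zero primitive elements of degree 33 or 34 in $H^*(E_8)$. So $Sq^{16}u$ and $Sq^{16}Sq^1u$ belong to $D$. They vanish, since $D$ lies in degrees $20,28,36$. Then $Sq^{18}u=Sq^2Sq^{16}u+Sq^1Sq^{16}Sq^1u=0$, contradicting Lemma \ref{square}.
\end{proof}

\begin{proposition}\label{5}
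In case (5) with $N\ge 10$, $\Omega F$ is not homotopy commutative.
\end{proposition}

\begin{proof}
Since the index is odd, $H^*(G)\to H^*(G_2)$ is onto. So $\widetilde{H}^*(F)$ vanishes below degree 7 and contains the classes $x_j\in H^*(Spin(N))$ for $j\ge 7$. By the Poincar\'e series, $H^{18}(F)$ is spanned by $x_9^2$ and $x_7x_{11}$. We have $Sq^1x_7=0$, $Sq^2x_7=x_9\ne 0$ and $Sq^4x_9=0$.

Let $A$ be the 8-skeleton of $\Omega F$, and let $h\colon\Sigma A\to F$ be the natural map, so that $h^*x_9\ne 0$. Suppose $h$ has a pairing, and let $u$ lift $x_7$. As $D$ vanishes below degree 16, we have $Sq^1u=0$ and $Sq^4Sq^2u=0$. The Adem relations give
\[
Sq^{10}Sq^2u=Sq^4Sq^2Sq^4Sq^2u+Sq^8Sq^3Sq^1u=0.
\]
This contradicts Lemma \ref{square}, because $Sq^2u$ lifts $x_9$.
\end{proof}

The last two spaces have 2-local cohomology $\Lambda(x_7,x_{11})$ and $\Lambda(x_7,x_{15})$. Douglas and Sigrist \cite{DS} and Hubbuck \cite{H2} showed that such spaces are not H-spaces. We adapt their use of $\psi^2\psi^3=\psi^3\psi^2$ to pairings.

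\begin{proposition}\label{rank two}
In case (3), and in case (5) with $N=9$, $\Omega F$ is not homotopy commutative.
\end{proposition}

\begin{proof}
We localize at 2, and write $\nu$ for the 2-adic valuation. The cohomology of $F$ is exterior on generators of degrees $7$ and $2n-1$, where $n=6$ or $8$. Let $A$ be the $(2n-2)$-skeleton of a minimal cell structure on $\Omega F$, and suppose $B=\Sigma A\to F$ has a pairing. The generators $x,y$ of $\K(\Sigma F)$ restrict to part of a basis of $\K(\Sigma B)$. We may write $\mathrm{ch}\,x=a+eb$ and $\mathrm{ch}\,y=b$, with $|a|=8$, $|b|=2n$ and $e\in\Q$. By \eqref{product} and the $K$-theory version of \eqref{exact}, $\K(Z)$ is the direct sum of the span of lifts of $x,y$, denoted by the same letters, and
\[
D=\K(\Sigma B)\otimes\K(\Sigma B)/(x\otimes y-y\otimes x).
\]
Define $R,R',T,T'\in D$ by
\begin{align*}
\psi^2x&=2^4x+(2^n-2^4)ey+R,&\psi^2y&=2^ny+T,\\
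\psi^3x&=3^4x+(3^n-3^4)ey+R',&\psi^3y&=3^ny+T'.
\end{align*}
Since $\psi^2$ is the squaring map mod 2, we have $\nu(e)\ge -3$, and $R\equiv x^2$, $T\equiv y^2$ mod $2D$. Let $v\mapsto v_j$ be any linear form on $D$ which depends only on the part of $\mathrm{ch}\,v$ of degree $2j$. Applying $\psi^2\psi^3=\psi^3\psi^2$ to $y$ and $x-ey$, we get
\begin{equation}\label{commute}
(3^j-3^n)T_j=(2^j-2^n)T'_j,\qquad(3^j-3^4)(R_j-eT_j)=(2^j-2^4)(R'_j-eT'_j).
\end{equation}

Let $n=6$. Then $A$ has cells of dimensions $6,10$, so $D$ has the basis $x^2,xy,y^2$. Since $Sq^4x_7=x_{11}$ in $H^*(F)\subset H^*(Sp(3))$, we have $\nu(e)=-2$. Rescaling $y$, we may assume $e=1/4$. For $v=c_1x^2+c_2xy+c_3y^2$, take the forms
\[
v_8=c_1,\quad v_{10}=c_1+2c_2,\quad v_{12}=c_1+4c_2+16c_3.
\]
They satisfy $v_8-2v_{10}+v_{12}\equiv 0\bmod 16$. Eliminating $T_j$ from \eqref{commute} gives
\[
4R'_8=108R_8+\frac{T'_8}{9},\quad 4R'_{10}=234R_{10}+\frac{T'_{10}}{27},\quad 4R'_{12}=\frac{8856}{17}R_{12}+\frac{7T'_{12}}{663}.
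\]
All $R_j$ are odd, and $R_8\equiv R_{10}\bmod 4$. So $T'_8\equiv 0$ and $T'_{10}\equiv 2\bmod 4$. Add the three equations with coefficients $1,-2,1$, and reduce mod 16. The left side vanishes. On the right side, the terms in $R_j$ contribute $8+8\equiv 0$, and the others contribute
\[
T'_8-6T'_{10}+T'_{12}\equiv-4T'_{10}\equiv 8.
\]
This is a contradiction.

Let $n=8$. Then $A$ has cells of dimensions $6,12,14$, so $\K(\Sigma B)$ has a basis $x,w,y$ with $\mathrm{ch}\,w=\omega+e'b$ and $|\omega|=14$. Integrality of $\psi^3w$ gives $\nu(e')\ge -1$. For $v\in D$, let $v_{12}$ and $v_{16}$ be the coefficients of $a\otimes b=b\otimes a$ and $b\otimes b$ in $\mathrm{ch}\,v$. Then $\nu(v_{12})\ge -2$. Writing $v_{xw}$ for the coefficient of $x\otimes w$ in $v$, and so on, we have
\begin{equation}\label{v16}
v_{16}-ev_{12}=-e^2v_{xx}+e'^2v_{ww}+e'(v_{wy}+v_{yw})+v_{yy}.
\end{equation}
Since $\psi^k-k^8$ kills the part of the Chern character of degree 16, $T_{xx}=T'_{xx}=0$. By \eqref{commute}, $T_j=\kappa_jT'_j$, where $\nu(\kappa_j)=7,4,5,7,3$ for $j=11,12,14,15,16$. The cases $j=11,14$ show that $T_{xw},T_{wx}$ are divisible by $2^7$ and $T_{ww}$ by $2^5$. The coefficient of $b\otimes\omega$ in $\mathrm{ch}\,v$ is $ev_{xw}+e'v_{ww}+v_{yw}$. So the case $j=15$ shows that $T_{yw}$, and likewise $T_{wy}$, is divisible by $2^4$.

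Now \eqref{v16} shows that $T_{16}-eT_{12}$ is odd and that $\nu(T'_{16}-eT'_{12})\ge -2$. Hence $(\kappa_{16}-\kappa_{12})eT'_{12}$ is odd. So $\nu(eT'_{12})=-3$ and $\nu(eT_{12})=1$. In the second equation of \eqref{commute} for $j=12$, the left side then has valuation at least $5-2=3$, while the right side has valuation $4-3=1$. This is a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{main 1} and \ref{Samelson}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{Samelson}]
Propositions \ref{SU(2)}, \ref{SU(k)}, \ref{Sp(k)}, \ref{Spin(k)}, \ref{G_2} and \ref{E_n} cover all $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main 1}]
The spaces $S^7$ and $S^7\times S^7$ are H-spaces, and $\Omega\C P^3$ is homotopy commutative \cite{Ga}. Conversely, suppose $\Omega(G/H)$ is homotopy commutative. Let $\rho\colon L\to G$ be as in Lemma \ref{cover}, so that $\Omega F_\rho$ is homotopy commutative.

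Assume $L=1$, so that $H$ is a non-trivial torus. A non-zero element $\alpha\in\pi_2(G/H)\cong\pi_1(H)$ has a pairing. A generator of $H^4(BG;\Z)$ restricts to a definite quadratic form $Q$ on $\pi_1(H)$. Its pullback along $S^2\times S^2\to G/H\to BH\to BG$ is $2Q(\alpha)\ne 0$. But this composite is null-homotopic. Thus $L\ne 1$.

Assume $L$ has two distinct simple factors $L_1,L_2$. By Lemma \ref{formal}, the restrictions of $\rho$ to both are listed in Theorem \ref{Samelson}, and their images commute. We inspect the list.
\begin{itemize}
\item If $G=SU(N)$, every listed subgroup has abelian centralizer, so this case does not occur.
\item If $G=Sp(N)$, then by rank both factors are $SU(2)$ of odd index.
\item Let $G=Spin(N)$. The centralizer of a listed $Spin(k)$ contains no simple group. If $L_1=Sp(3)$, then $N\ge 14$ and $L_2$ maps non-trivially to $SO(5)$, so $L_2$ is not listed. If $L_1=Sp(2)$, then $N\le 11$. This forces $L_2=Sp(2)$, with the two factors acting on two orthogonal copies of $\R^5$. Otherwise both factors are $G_2$ of odd index.
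\item If $G$ is exceptional, then by (D1) and (D3) both factors are $G_2$ of index 1.
\end{itemize}
In every case $L_1\cong L_2$. The restriction of $\rho$ to the diagonal is $SU(2)$ or $G_2$ of even index, or $Sp(2)$ acting on $\R^5\oplus\R^5$. None of these is listed. So $\rho$ is obstructed by Lemma \ref{formal}, a contradiction.

Thus $L$ is simple and $\rho$ is listed in Theorem \ref{Samelson}. By Propositions \ref{2 and 4} to \ref{rank two}, either $G/L$ is a sphere or $G/L=Spin(8)/G_2\cong S^7\times S^7$. A sphere in the list has dimension at least 5, so its Whitehead square vanishes only if it is $S^7$ \cite{A}. Hence $(G,L)$ is one of
\[
(SU(4),SU(3)),\ (Sp(2),Sp(1)),\ (Spin(7),G_2),\ (Spin(8),Spin(7)),\ (Spin(8),G_2).
\]
The group $H$ is generated by $L$ and a torus in the centralizer of $L$. This centralizer has rank one for the first two pairs and is finite for the others. So either $H=L$, or $G/H$ is $SU(4)/U(3)$ or $Sp(2)/(Sp(1)\times U(1))$. The last two spaces are both $\C P^3$.
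\end{proof}

\end{document}
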